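\documentclass[prl,a4paper,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\rj}{\rho^{\rm RJ}}
\newcommand{\eb}{\bar\epsilon}

\begin{document}

\title{Equilibrium Phases of Disordered Nonlinear Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine rigorously the microcanonical equilibrium of a long
disordered nonlinear Schr\"odinger chain of unit norm, for any strength of
disorder and nonlinearity. The modes obey the Rayleigh-Jeans law. Outside a
window of energies a finite part $a$ of the norm condenses on $N^{o(1)}$ of the
$N$ modes, and the mode entropy is $(1-a)\ln N$ to leading order. The condensate
fills the Lifshitz tail at low energies, and at high energies it is a single
breather pinned by the disorder. The breather appears continuously below a
critical nonlinearity and with a jump above it.
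\end{abstract}

\maketitle

\noindent Since the work of Fermi, Pasta and Ulam \cite{fpu}, two questions have
been asked about a nonlinear lattice: whether it relaxes to a statistical
equilibrium, and what this equilibrium is. In this letter we answer the second
question for a long chain whose linear modes are Anderson localized
\cite{anderson}, the discrete Anderson nonlinear Schr\"odinger equation (DANSE).

Mulansky, Ahnert, Pikovsky and Shepelyansky \cite{maps} concluded from
simulations that the thermalized state of DANSE is a Gibbs distribution
$\rho_m\propto e^{-\epsilon_m/T}$ over the linear modes (see also
\cite{ermann}). Later numerical and heuristic work supports classical
equipartition instead \cite{kottos,wu,frahm}, that is, the Rayleigh-Jeans (RJ)
law $\rho_m=T/(\epsilon_m-\mu)$, possibly with a condensate \cite{cherroret}.
Both laws for the modes are obtained by dropping the nonlinear energy, which is
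not small if the field is localized. That disorder can produce a condensate at
the band edge even in one dimension is known for the ideal Bose gas
\cite{kac,jaeck}. The effect of repulsion on such a condensate has been studied
in the ground state \cite{metzger,syz}.

The nonlinear energy has been retained mainly for lattices without disorder.
There the mode occupations at positive temperature follow from a transfer
operator \cite{zhang}, and at high energies a breather coexists with a thermal
background \cite{rasmussen,rumpf}. The closest rigorous results are those of
Chatterjee and Kirkpatrick \cite{ck} and of Chatterjee \cite{chatterjee}, who
split a typical microcanonical state of the clean lattice into a soliton and
radiation. We borrow this splitting and the form of the resulting variational
principle. For a disordered lattice at finite norm density, Barr\'e and
Mangeolle \cite{barre} studied heuristically where the breather sits when
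hopping is neglected. They left open both a rigorous treatment and the effect of
hopping.

Here we treat DANSE at unit norm, as in \cite{maps}, keeping disorder, hopping
and nonlinearity. We obtain the mode occupations, their entropy, the location of
the condensate and the order of the breather transition. The results concern the
limit $N\to\infty$ and hold for all but a tiny fraction of the trajectories on an
energy shell, with no ergodic hypothesis. We do not prove that a particular
initial state, such as a single mode, belongs to this majority.

The model is defined on a ring of $N$ sites by
\begin{equation}
i\dot\psi_n=V_n\psi_n+\beta|\psi_n|^2\psi_n+\psi_{n+1}+\psi_{n-1},
\end{equation}
where $\beta>0$ and the $V_n$ are independent and uniform on $[-W/2,W/2]$, $W>0$.
The norm $\|\psi\|^2=1$ and the energy
\begin{equation}
H(\psi)=\langle\psi,A\psi\rangle+\tfrac{\beta}{2}\|\psi\|_4^4
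\end{equation}
are conserved. The linear part $A$ has eigenmodes $\varphi_m$ with energies
$\epsilon_1\le\dots\le\epsilon_N$ in $[-\Delta,\Delta]$, where $\Delta=2+W/2$.
Their empirical distribution $\nu_N$ converges to the density of states $\nu$,
which is even. With $C_m=\langle\varphi_m,\psi\rangle$, the entropy used in
\cite{maps} is
\begin{equation}
S=-\sum_m\rho_m\ln\rho_m,\qquad \rho_m=\overline{|C_m|^2},
\label{S}
\end{equation}
where the bar is a time average.

Let $\sigma$ be the uniform probability on the unit sphere. For a subset $B$ of
the shell $H=E$ put $\Omega(B)=\int_B\delta(H-E)\,d\sigma$, and let $\Omega$ be
the measure of the whole shell. The microcanonical measure
$P=\Omega(\cdot)/\Omega$ is invariant under the flow. A given $E$ is almost
surely a regular value of $H$ on the sphere, by Sard's theorem, because shifting
all $V_n$ shifts $H$ by a constant. ``For typical disorder'' will mean with
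probability tending to one as $N\to\infty$. ``Overwhelmingly'' will mean with
$P\ge1-e^{-N^{4/5}}$. The constants $c,C>0$ do not depend on $N$.

We use Anderson localization in the form of Ref.~\cite{klopp}, Proposition~2.1.
For typical disorder every mode has a center $x_m$ such that
\begin{equation}
|\varphi_m(n)|\le N^Ce^{-c|n-x_m|}.
\label{loc}
\end{equation}
We take $N$ odd only in order to quote this result as it is stated. We also need
the Lifshitz tail with its logarithmic correction. This asymptotics is known
\cite{biskup}, and we derive the finite-volume form that we use. Put
$\lambda_m=\epsilon_m+\Delta$ and $\lambda_*=(2\pi\ln\ln N/\ln N)^2$.

\medskip\noindent{\bf Lemma 1.} {\em For typical disorder the following hold.
(a) For fixed $y,\kappa>0$, at most $N^{1-1/\sqrt y+\kappa}$ of the $\lambda_m$
are $\le y\lambda_*$. In particular $\lambda_1\ge(1-o(1))\lambda_*$.
(b) Some unit vector $v$ has $H(v)\le-\Delta+(1+o(1))\lambda_*$.
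(c) The averages of $\ln\lambda$, $\lambda^{-1}$, $\lambda^{-2}$ over $\nu_N$
converge to those over $\nu$, which are finite.}\medskip

To prove this, let $U_n=V_n+W/2$ and $q(v)=\|\nabla v\|^2+\sum U_nv_n^2$, where
$(\nabla v)_n=v_{n+1}-v_n$. Then $\langle v,(A+\Delta)v\rangle\ge q(|v|)$. Fix a
small $c$, let $\lambda$ be small and $N\ge1/\lambda$, and put
$K=\ln(1/\lambda)$, $\ell=\lceil K\lambda^{-1/2}\rceil$,
$s=\lceil(1-c)\pi\lambda^{-1/2}\rceil$. Call a site low if $U_n\le K^4\lambda$.
Call an interval of $\ell$ sites a well if it has at least $s$ low sites. This
has probability at most $\binom{\ell}{s}(K^4\lambda/W)^s\le(CK^5\lambda)^s$.

Suppose that a unit vector $v\ge0$, supported in an interval of $\ell$ sites that
is not a well, has $q(v)\le(1+c)\lambda$. Then $\tilde v=(v-\lambda^{1/4}/K)_+$
has norm $1-o(1)$, and its support contains at most $2\lambda^{-1/2}/K^2$ sites
that are not low. The support thus has at most $(1+o(1))s$ sites. The lowest
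Dirichlet eigenvalue of an interval gives
$q(v)\ge\|\nabla\tilde v\|^2\ge(1-o(1))\lambda/(1-c)^2$, a contradiction.

Now let $\chi_x$ be the translates of a normalized half sine wave on $\ell$
sites. For any $v\ge0$ we have
$\sum_xq(\chi_xv)\le q(v)+C\ell^{-2}\|v\|^2$. Hence $q(v)>\lambda\|v\|^2$ if
$v\ne0$ vanishes on all wells. By the min-max principle the number of
$\lambda_m\le\lambda$ is at most the number of sites covered by wells, so the
mean fraction of such modes is at most
\begin{equation}
\exp[-(1-2c)\pi\lambda^{-1/2}\ln(1/\lambda)].
\label{tail}
\end{equation}
Taking $\lambda=y\lambda_*$ and using Markov's inequality gives (a). The bound
(\ref{tail}) passes to $\nu$, and it bounds the mean of
$\int_{\lambda>\lambda_*/2}\lambda^{-3}d\nu_N$. Together with (a), this uniform
integrability gives (c).

For (b), fix a small $\eta>0$. On an interval of
$\lceil(1-\eta)\pi\lambda_*^{-1/2}\rceil$ sites, all $U_n\le\eta\lambda_*$ with
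probability $N^{-1+\eta+o(1)}$. Typically there are at least $\ln^3N$ separated
intervals of this kind. Put a half sine wave with alternating signs on each, with
equal weights. The linear energy is at most $-\Delta+(1+O(\eta))\lambda_*$, and
$\|v\|_4^4\le\ln^{-3}N=o(\lambda_*)$. Since $\eta$ is arbitrary, (b) follows.

We can now set up the equilibrium distribution. For $|z|\le1/\Delta$ let
$\Lambda(z)=\int\ln(1-z\epsilon)\,d\nu$. By Lemma 1 it is twice continuously
differentiable up to the endpoints. The RJ profile with chemical potential
$\mu=1/z$ is
\begin{equation}
r_z(\epsilon)=\frac{1-z\eb(z)}{1-z\epsilon},\qquad \int r_z\,d\nu=1 .
\end{equation}
The normalization defines $\eb(z)$ for $z\ne0$, and it equals the mean energy
$\int\epsilon\,r_z\,d\nu$; also $\eb(0)=0$. This function is odd. It is strictly
increasing, because $\eb'$ is the covariance of $\epsilon$ and
$\epsilon/(1-z\epsilon)$ under $r_z\nu$. Its largest value is
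\begin{equation}
E_c=\Delta-\Big[\int\frac{d\nu}{\Delta-\epsilon}\Big]^{-1}\in(0,\Delta).
\label{Ec}
\end{equation}
In a clean chain this integral diverges, so $E_c<\Delta$ is an effect of
disorder.

The phase volume of a background with norm $p$ and energy at least $y$ will be
measured by the Lipschitz function
\begin{equation}
\Phi(p,y)=\min_{0\le z\le1/\Delta}(p-zy)e^{-\Lambda(z)} .
\label{Phi}
\end{equation}
For $p>0$ the $z$-derivative in (\ref{Phi}) has the sign of $p\eb(z)-y$. The
minimizer is therefore $0$ if $y\le0$, it is $1/\Delta$ if $y\ge pE_c$, and
otherwise it solves $\eb(z)=y/p$. In the last case
$\ln\Phi=\int\ln(pr_z)\,d\nu$. In all cases $\nabla\Phi=e^{-\Lambda(z)}(1,-z)$.
Note that $ze^{-\Lambda(z)}$ increases strictly with $z$.

The largest energy of a vector of squared norm $a$, on the infinite chain with
the constant potential $W/2$, is $G(a)=\Delta a+g(a)$, where
\begin{equation}
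\frac{g(a)}{a}=\sup_{\|v\|=1}\Big(\frac{\beta a}{2}\|v\|_4^4-\|\nabla v\|^2\Big).
\end{equation}
The right side is a convex function of $\beta a$ with slope at most $1/2$. It
vanishes at $0$, and a broad trial function shows that it is positive afterwards,
so it increases strictly. Hence $G$ is convex. A one-site trial function and the
inequality $\|v\|_\infty^2\le\|v\|\|\nabla v\|$ give
\begin{equation}
\beta a^2/2-2a\le g(a)\le\beta^2a^3/16 .
\label{g}
\end{equation}

For $0\le E<G(1)$, consider the problem of maximizing
\begin{equation}
f(a,E)=\Phi\big(1-a,\,E-G(a)\big),\quad 0\le a\le1 .
\label{var}
\end{equation}
The maximum is positive and is attained at $a<1$. At a maximizer $a>0$ the
one-sided derivatives give $zG'_+(a)\le1\le zG'_-(a)$. Thus $G'(a)$ exists and
\begin{equation}
\begin{gathered}
1/z=G'(a)\in(\Delta,\Delta+\beta a],\\
E=G(a)+(1-a)\eb(z).
\end{gathered}
\label{stat}
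\end{equation}

Maximizers are nondecreasing in $E$. Indeed, suppose that $a$ is a maximizer at
$E$ and $a'<a$ is one at $E'>E$. Wherever $f(a,\cdot)\ge f(a',\cdot)$ on
$[E,E']$, the background has a smaller ratio $y/p$ for $a$ than for $a'$. Its $z$
is then no larger, and at $E$ it is strictly smaller by (\ref{stat}). So
$f(a,\cdot)-f(a',\cdot)$ becomes positive and does not decrease, which
contradicts the choice of $a'$.

It follows that the maximizer is unique except at countably many energies. It
vanishes below a threshold $E_*$ and is positive above it. By (\ref{stat}),
$E_*\ge\eb(1/(\Delta+\beta))>0$. For $E>E_c$ and small $a$ the minimizer is
$z=1/\Delta$, and $f$ increases with $g(a)$; hence $E_*\le E_c$. We define $a$
and $z$ in three ranges of energy:
\begin{itemize}
\item[I.] For $-\Delta<E<-E_c$, $z=-1/\Delta$ and $a=(|E|-E_c)/(\Delta-E_c)$.
\item[II.] For $-E_c<E<E_*$, $a=0$ and $\eb(z)=E$.
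\item[III.] For $E_*<E<G(1)$, $a$ maximizes (\ref{var}) and $z=1/G'(a)$. The
countably many energies with several maximizers are excluded.
\end{itemize}
In each range we put $\theta=(1-a)(1-z\eb(z))$ and
\begin{equation}
\rj_m=\frac{\theta}{N(1-z\epsilon_m)},\qquad R=\theta e^{-\Lambda(z)} .
\end{equation}
Then $\theta=1-zE$ in I and II, and $R=\max_af$ for $E\ge0$.

\medskip\noindent{\bf Theorem 1.} {\em Fix $W,\beta,\delta>0$ and $E$ in one of
the ranges I--III. For typical disorder the following hold.

(i) $|N^{-1}\ln\Omega-\ln R|\le\delta$.

(ii) There is a set $J$ of at most $N^\delta$ modes, determined by the disorder,
such that for each set $I$ of modes, overwhelmingly
\begin{equation}
\Big|\sum_{m\in I\setminus J}(|C_m|^2-\rj_m)\Big|\le\delta,\quad
\Big|\sum_{m\in J}|C_m|^2-a\Big|\le\delta .
\label{main}
\end{equation}
In I the set $J$ consists of the lowest modes, and in II it is empty. In III,
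overwhelmingly, $\psi$ is within $\delta$ in the maximum norm of a breather that
attains $G(a)$. Its center is one of at most $N^\delta$ sites determined by the
disorder.

(iii) Except for initial states of total measure $P\le e^{-N^{3/4}}$, the entropy
(\ref{S}) satisfies
\begin{equation}
|S/\ln N-(1-a)|\le\delta
\label{Slaw}
\end{equation}
for every averaging interval within $[0,e^{N^{3/4}}]$, and also for the average
over infinite time.}\medskip

Let $\rho_m^P$ be the microcanonical mean of $|C_m|^2$. Applying (\ref{main}) to
$I=\{m:\rho_m^P>\rj_m\}$ and to its complement gives
$\sum_{m\notin J}|\rho_m^P-\rj_m|\le3\delta$. The Gibbs law is thus the
equilibrium law only at $E=0$, where both laws are flat. In II it has the wrong
profile. In I and III it also fails for the entropy at leading order, since it
gives $S=\ln N-O(1)$ whenever $|E|<\Delta$.

The proof begins by comparing the shell measure with volumes. Let $\vol$ be the
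Lebesgue measure on $\mathbb C^N$ that gives the unit ball volume one. For a
positive matrix $Q$,
\begin{equation}
\vol\{w:\langle w,Qw\rangle\le y\}=y_+^N/\det Q .
\label{ell}
\end{equation}

\noindent{\bf Lemma 2.} {\em Let $B^+$ be the $2/N$-neighborhood of $B$ in
$\mathbb C^N$. Then}
\begin{align}
\Omega&\ge c\min\{\sigma(H>E),\sigma(H<E)\},\label{iso}\\
\Omega(B)&\le N^C\vol B^++N^{-cN}.\label{up}
\end{align}

Indeed, $\Omega(B)$ is the surface integral of $1/|\nabla H|$ over $B$, where
$\nabla H$ is the gradient on the sphere. The gradient and the Hessian of $H$ are
bounded, so (\ref{iso}) follows from the isoperimetric inequality on the sphere.
For (\ref{up}) put $\chi=(1-N\operatorname{dist}(\cdot,B))_+$. Apply the
divergence theorem on $\{H>E\}$ to $\chi\nabla H/(|\nabla H|^2+\eta)$ and let
$\eta\to0$. This gives
\[
\Omega(B)\le CN\int_{\chi>0}|\nabla H|^{-2}d\sigma .
\]
The region $|\nabla H|\ge1/N$ contributes at most
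$CN^3\sigma(\chi>0)\le CN^3\vol B^+$.

To bound the rest, write $\psi=\zeta/\|\zeta\|$ with $\zeta$ standard complex
Gaussian, so that $\psi$ and $\|\zeta\|$ are independent. The component of
$\nabla H$ along the phase $\alpha_n$ of $\psi_n$ is $2Y_n/\|\zeta\|$, with
$Y_n=\operatorname{Im}[e^{-i\alpha_n}(\zeta_{n-1}+\zeta_{n+1})]$. For the centers
$n$ of $k=\lfloor N/3\rfloor$ disjoint triples, the $Y_n$ are independent
standard normal variables. Since $\|\zeta\|^2\le2N$ with probability at least
$1/2$, we get $\sigma(|\nabla H|\le x)\le(Cx)^k$. The region $|\nabla H|<1/N$
therefore contributes at most $N^{-cN}$.

\medskip\noindent{\bf Lemma 3.} {\em Let $\|u\|\le1$ and
$0<\rho'_m\le N^{-1}\ln^3N$. Suppose that $\|u\|^2+\sum\rho'_m=1$ and
$H(u)+\sum\epsilon_m\rho'_m=E'$, both up to $O(N^{-1/4})$. Then for large $N$}
\begin{equation}
\sigma(|H-E'|\le N^{-1/5})\ge e^{-N^{4/5}}\prod_mN\rho'_m .
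\label{trial}
\end{equation}

To see this, let $w$ have independent complex Gaussian mode amplitudes $w_m$ with
variances $\rho'_m$. By Chebyshev's and Markov's inequalities, the following hold
together with probability at least $1/2$. The quantities $\|w\|^2$,
$\langle w,Aw\rangle$, $\langle u,w\rangle$, $\langle Au,w\rangle$ are within
$N^{-1/4}$ of their means, $\|w\|_4\le N^{-1/4}\ln^2N$, and
$\sum|w_m|^2/\rho'_m\ge N-C\sqrt N$. The last condition bounds the Gaussian
density, so this set of $w$ has volume at least $e^{-C\sqrt N}\prod N\rho'_m$. On
it $\|u+w\|=1+O(N^{-1/4})$ and $H(u+w)=E'+o(N^{-1/5})$. Radial projection onto
the sphere loses at most a factor $e^{-CN^{3/4}}$, which proves (\ref{trial}). We
always use this lemma with both values $E'=E\pm2N^{-1/5}$, so that (\ref{iso})
gives a lower bound on $\Omega$.

We also need the rate at which $\Lambda_N(z)=\int\ln(1-z\epsilon)\,d\nu_N$
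converges. The element $(A^j)_{nn}$ is bounded by $\Delta^j$ and depends only on
the potential within distance $j/2$ of $n$. For $j<N$ its mean is the $j$th
moment of $\nu$. Hence the $j$th moments of $\nu_N$ and $\nu$ differ in mean
absolute value by at most $C\Delta^j\sqrt{j/N}$, for every $j$. Summing the power
series shows that, for typical disorder,
\begin{equation}
|\Lambda_N(z)-\Lambda(z)|\le N^{-1/4}\quad\text{if }|z|\Delta\le1-N^{-1/3}.
\label{conc}
\end{equation}
The same bound holds for $\Lambda_N'-\Lambda'$ on any fixed compact part of
$|z|<1/\Delta$. In range II we can therefore apply Lemma 3 with $u=0$ and
$\rho'_m=r_{z'}(\epsilon_m)/N$, where $\eb(z')=E'$. This gives
$\Omega\ge(R-CN^{-1/5})^N$.

In range I put $D=\Delta+E$, $\gamma_N=\int\ln\lambda\,d\nu_N$ and
$M_N=\int\lambda^{-1}d\nu_N$. By Lemma 1(c), $De^{-\gamma_N}\to R$ and
$M_N\to(1-a)/D$. Take $\rho'_m=d/(N\lambda_m)$ and $u=(1-dM_N)^{1/2}v$, with $v$
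from Lemma 1(b). The norm condition of Lemma 3 holds exactly. The energy
condition reads $d+H(u)+\Delta\|u\|^2=E'+\Delta$. By continuity it has a solution
with $D-a\lambda_*-o(\lambda_*)\le d\le E'+\Delta$. Consequently
\begin{equation}
N^{-1}\ln\Omega\ge\ln D-\gamma_N-a\lambda_*/D-o(\lambda_*).
\label{lowI}
\end{equation}
For every $E\le0$ we have $z\le0$ and $\langle\psi,A\psi\rangle\le E$, so
$\langle\psi,(1-zA)\psi\rangle\le\theta$ on the shell. Then (\ref{ell}) and
(\ref{up}) give $\Omega\le(R+o(1))^N$, and (i) is proved for $E\le0$.

For $E>0$ we separate the peaks of $\psi$ from the background. Let
$L=\lfloor N^{1/3}\rfloor$. At most $L$ sites have $|\psi_n|^2>1/L$. For some
$j<L$, the sites at distances $j$ and $j+1$ from these peaks carry norm at most
$2/L$. Restrict $\psi$ to the sites within distance $j$ of the peaks, and round
its real and imaginary parts towards zero to multiples of $1/N$. Call the result
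$u$, and put $w=\psi-u$. Then $\|u\|\le1$, $\|w\|_\infty\to0$, and up to errors
$O(N^{-1/3})$
\begin{equation}
\|u\|^2+\|w\|^2=1,\qquad H(u)+\langle w,Aw\rangle=E .
\label{split}
\end{equation}
The number of possible vectors $u$ is at most $\exp(CN^{2/3}\ln N)$. Define
\begin{equation}
F(u)=\Phi(1-\|u\|^2,E-H(u)),\quad R_N=\max_{\|u\|\le1}F(u).
\end{equation}
Let $z_u$ be the minimizer in (\ref{Phi}) for $F(u)$, and use (\ref{ell}) with
$Q=1-(1-N^{-1/3})z_uA$. By (\ref{up}), (\ref{conc}) and (\ref{split}), the states
with a given $u$ have shell measure at most
\begin{equation}
N^C\big(F(u)+CN^{-1/4}\big)_+^N+N^{-cN}.
\label{cell}
\end{equation}

Cutting the ring at a bond that carries norm at most $2/N$ shows that
$H(u)\le G(\|u\|^2)+C/N$. Hence $F(u)\le f(\|u\|^2,E)+C/N$ and $R_N\le R+C/N$.
Conversely, $G(a)$ is nearly attained by a vector of finite support, and a long
ring typically contains a stretch of that length on which all $V_n$ are close to
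$W/2$. So $R_N\to R$. The maximizer of $f$ is unique, and $\partial_y\Phi<0$ at
the optimum. It follows that
\begin{equation}
F(u)\to R\ \Longrightarrow\ \|u\|^2\to a,\quad H(u)\to G(a).
\label{conv}
\end{equation}

In range III this applies to a maximizer $u_*$ of $F$. We use Lemma 3 with $u_*$
and $\rho'_m=pr_{z'}(\epsilon_m)/N$, where $p=1-\|u_*\|^2$ and
$p\eb(z')=E'-H(u_*)$. Here $z'\to z\in(0,1/\Delta)$, and we obtain
$\Omega\ge(R_N-CN^{-1/5})^N$. In range II this bound is already known, since
$R_N\le R+C/N$. Summing (\ref{cell}) over $u$ now proves (i) for $E>0$. It also
shows that overwhelmingly
\begin{equation}
F(u)\ge R_N-N^{-1/6},
\label{near}
\end{equation}
the exceptions having $P\le e^{-cN^{5/6}}$.

Next we show that no group of modes is underpopulated. For $E\le0$ set $u=0$ and
$w=\psi$. In all cases $\langle w,(1-zA)w\rangle\le\theta+o(1)$; for $E>0$ this
follows from (\ref{split}) and (\ref{conv}) on the event (\ref{near}). Let
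$\Pi_I$ project on the modes in $I$, and fix $\eta>0$. If
\begin{equation}
\|\Pi_Iw\|^2\le\sum_{m\in I}\rj_m-\eta ,
\label{under}
\end{equation}
then $Q=1-zA+\tau\Pi_I$, with $\tau>0$, satisfies
$\langle w,Qw\rangle\le\theta+\tau(\sum_I\rj_m-\eta)+o(1)$. From
$\ln(1+x)\ge x-x^2/2$ and Lemma 1(c),
\[
N^{-1}\ln\det Q\ge\Lambda_N(z)+\frac{\tau}{\theta}\sum_I\rj_m-C\tau^2 .
\]
By (\ref{ell}), such $w$ fill a volume of at most
$R^N\exp[N(-\tau\eta/\theta+C\tau^2+o(1))]$. Choose $\tau$ small, sum over $u$,
and use (i) and (\ref{up}). The event (\ref{under}), intersected with
(\ref{near}) when $E>0$, then has $P\le e^{-cN}$, uniformly in $I$.

To prove (\ref{main}) it now suffices to find a set $J$ of at most $N^\delta$
modes such that overwhelmingly
\begin{equation}
\|\Pi_{J^c}u\|=o(1),\qquad \|\Pi_{J^c}\psi\|^2\le1-a+\eta .
\label{need}
\end{equation}
Indeed, $\max\rj_m\le N^{-1}\ln^3N$, so $\sum_{J^c}\rj_m\to1-a$. Excluding
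(\ref{under}) for both $I\setminus J$ and $J^c\setminus I$ then gives
(\ref{main}) with error $3\eta$. It does so simultaneously for any prescribed
family of $e^{o(N)}$ sets $I$. In range II, (\ref{need}) holds with $J$ empty,
by (\ref{conv}).

In range I take a small $\kappa>0$ and
$J=\{m:\lambda_m\le(1+2\kappa)\lambda_*\}$, so that $|J|\le N^{2\kappa}$ by
Lemma 1(a). Let $Q$ be diagonal in the modes, with entries
$\lambda_m-\lambda_1+1/N$ on $J$ and $\lambda_m-(1+\kappa)\lambda_*$ outside $J$.
Let $B$ be the part of the shell where $\|\Pi_J\psi\|^2\le a-\eta$. Since the
nonlinear energy is positive, on $B^+$ we have
\[
\langle\psi,Q\psi\rangle\le D-(1+\kappa)\lambda_*+\kappa(a-\eta)\lambda_*+o(\lambda_*).
\]
Expanding the logarithm outside $J$ and using Lemma 1(c),
\[
N^{-1}\ln\det Q=\gamma_N-(1+\kappa)(1-a)\lambda_*/D+o(\lambda_*).
\]
Therefore
\[
N^{-1}\ln\vol B^+\le\ln D-\gamma_N-(a+\kappa\eta)\lambda_*/D+o(\lambda_*).
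\]
Comparison with (\ref{lowI}) gives $P(B)\le e^{-cN\lambda_*}$, which proves
(\ref{need}).

In range III we first identify the shape of $u$ by the standard compactness
argument (cf.~\cite{weinstein,chatterjee}). By (\ref{conv}), after cutting the
ring at a weak bond, the vectors $u$ that obey (\ref{near}) form a maximizing
sequence for $G(a)$. Since $g(a)>0$, their maxima stay away from zero. Center
each $u$ at its maximum and take a pointwise limit $\phi$ along a subsequence,
with $\|\phi\|^2=a'>0$. The norm and the energy split between $\phi$ and the
remainder, so $g(a)\le g(a')+g(a-a')$. As $g(a)/a$ increases strictly, $a'=a$.
The convergence thus holds in $\ell^2$, and $\phi$ attains $G(a)$. The same
argument shows that the centered maximizers form a compact set.

A maximizer has no zeros. Indeed, $|\phi|$ is also a maximizer, and its
Euler-Lagrange equation would carry a zero to both neighbors. So for each $k$
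there is $b>0$ with $|\phi_j|\ge2b$ for $1\le j\le k$ and all centered
maximizers.

It remains to locate the breather. Fix a small $\kappa>0$ and put
$\ell=\lfloor N^\kappa\rfloor$, $h=N^{-\kappa/2}$, $k=\lceil5/\kappa\rceil$.
Give each site $x$ the score $X_x=\max F(v)$. The maximum is over $\|v\|\le1$
supported in $[x-2\ell,x+2\ell]$ and satisfying $|v_{x+j}|\ge b$ for
$1\le j\le k$. The scores are identically distributed, and they are independent
for disjoint windows. Choose a quantile $\xi$ with
\[
\Prob(X_x\ge\xi)\ge N^{2\kappa-1}\ge\Prob(X_x>\xi).
\]
Any fixed level below $R$ is exceeded with probability bounded away from zero, by
the finite-support construction above. Hence $\xi\to R$. There are at least
$N/(5\ell)$ disjoint windows, so typically one of them has score at least $\xi$,
and $R_N\ge\xi$.

Few sites come close to this score. Suppose that $X_x\ge\xi-h$, and let $v$
attain $X_x$. By (\ref{conv}), $\partial_y\Phi\le-c$ near the corresponding
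point. Raising one of $V_{x+1},\dots,V_{x+k}$ by $Ch$ raises $H(v)$ by at least
$Cb^2h$, and so makes $X_x>\xi$ if $C$ is large. This shift preserves the uniform
measure. It is possible unless all $k$ potentials lie within $Ch$ of $W/2$. Thus
\begin{equation}
\begin{split}
\Prob(X_x\ge\xi-h)&\le k\Prob(X_x>\xi)+(Ch/W)^k\\
&\le(k+1)N^{2\kappa-1}.
\end{split}
\end{equation}
The set $Z=\{x:X_x\ge\xi-h\}$ therefore typically has at most $N^{3\kappa}$
sites.

Now let $u$ obey (\ref{near}) and have its maximum at $x$. Write $u=v+u'$, where
$v$ is the restriction of $u$ to $[x-j,x+j]$. Choose $\ell\le j<2\ell$ so that
the two cut bonds carry norm $O(1/\ell)$. By the compactness just proved,
$\|u'\|=o(1)$ and $v$ is admissible for $X_x$. Also $z_v\to z<1/\Delta$. Using
$z_v$ in the minimum that defines $F(u)$, we get
\[
F(u)\le F(v)+e^{-\Lambda(z_v)}\big[z_vH(u')-\|u'\|^2\big]+C/\ell .
\]
The bracket is not positive, because $H(u')\le(\Delta+o(1))\|u'\|^2$. Hence
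$X_x\ge\xi-N^{-1/6}-C/\ell\ge\xi-h$, so $x\in Z$. Since $\|w\|_\infty\to0$, this
proves the statement about the breather in (ii).

Let $Z'$ be the set of sites within $2\ell$ of $Z$. Let $J$ consist of the modes
with weight at least $N^{-2}$ on $Z'$. By (\ref{loc}), each of them has at least
half of its weight within $C\ln N$ of $Z'$. The total weight of all modes on one
site is one, so $|J|\le N^{5\kappa}$. Moreover $\|\Pi_{J^c}v\|^2\le1/N$. This
gives the first part of (\ref{need}), and the second follows from
$\|w\|^2\to1-a$. The proof of (ii) is complete.

For (iii), apply (ii) with a small $\eta$ in place of $\delta$. Call a state good
if it obeys (\ref{main}) for all $I$ with $|I|\le N^{1-\eta}$. There are
$e^{o(N)}$ such sets, so a state is overwhelmingly good. In a good state the
modes outside $J$ with $|C_m|^2>N^{\eta-1}$ carry norm at most $2\eta$. Hence
\[
-\sum|C_m|^2\ln|C_m|^2\ge(1-a-O(\eta))\ln N .
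\]
By concavity the same lower bound holds for $S$ along any trajectory that is good
for at least a fraction $1-\eta$ of the time. Along such a trajectory $J$ has
mean weight $p\ge a-2\eta$. The bound $S\le\ln2+p\eta\ln N+(1-p)\ln N$ then
completes (\ref{Slaw}).

Because $P$ is invariant, a union bound shows that, outside a set of measure
$o(e^{-N^{3/4}})$, a trajectory is good at all multiples of $1/N$ up to
$e^{N^{3/4}}$. Between these times $\psi$ changes only by $O(1/N)$. For the
infinite-time average, Birkhoff's theorem and Markov's inequality show that the
fraction of bad times exceeds $\eta$ only on a set of measure at most
$e^{-N^{4/5}}/\eta$. This proves Theorem 1.

We turn to the dependence of the phase diagram on the nonlinearity. The lower
threshold $-E_c$ does not depend on $\beta$ at all, and the upper one behaves as
follows.

\medskip\noindent{\bf Theorem 2.} {\em For each $W>0$ there is
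$\beta_*\in(0,\infty)$ with these properties. If $\beta<\beta_*$, then $E_*=E_c$
and the transition is continuous, with $a\sim(E-E_c)/(\Delta-E_c)$ as
$E\downarrow E_c$. If $\beta>\beta_*$, then $E_*<E_c$, and $a$ jumps at $E_*$ from
zero to a positive value. The threshold $E_*$ is nonincreasing in $\beta$ and
obeys $E_*\le C(W)\beta^{-1/3}$.}\medskip

For the proof, note that $f(a,E)$ is nondecreasing in $\beta$ and that $f(0,E)$
is independent of $\beta$. So $E_*$ is nonincreasing, and we put
$\beta_*=\sup\{\beta:E_*=E_c\}$. The function $(1-zE_c)e^{-\Lambda(z)}$ is
stationary at $z=1/\Delta$ and has a bounded second derivative. Choosing
$z=1/\Delta-\eta a$ in (\ref{Phi}) and using (\ref{g}), we find
\[
f(a,E_c)-f(0,E_c)\le a^2\Big[C\eta^2+e^{-\Lambda(z)}\Big(\frac{\beta^2}{16\Delta}-\eta\Delta\Big)\Big].
\]
Here $e^{-\Lambda}\ge1$ by Jensen's inequality. The bracket is negative for all
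$a$ if first $\eta$ and then $\beta$ are small. Thus $\beta_*>0$.

On the other hand, for $0<E\le E_c$ a choice of $z$ equal to a small multiple of
$E$ gives $f(0,E)\le1-cE^2$. For $a=\sqrt{2E/\beta}<1$, Eq.~(\ref{g}) gives
$G(a)\ge E$, and hence $f(a,E)=1-a$. This exceeds $f(0,E)$ once
$E>C\beta^{-1/3}$. The bound on $E_*$ follows, and so does $\beta_*<\infty$.

By convexity and (\ref{g}), $g'(a)\le g(2a)/a=O(a^2)$. For a small positive
maximizer, (\ref{stat}) therefore becomes
\begin{equation}
E=E_c+a(\Delta-E_c)+O(a^2).
\label{onset}
\end{equation}
Thus $a$ can tend to zero at $E_*$ only if $E_*=E_c$, which proves the jump for
$\beta>\beta_*$. For $\beta<\beta_*$, zero is the only maximizer at $E_c$,
because a positive one would be strictly better than zero at a slightly larger
$\beta$. Hence $a\to0$ as $E\downarrow E_c$, and (\ref{onset}) completes the
proof.

These results bear on the single-mode initial states of \cite{maps}. Such a state
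has energy $\epsilon_m+\frac{\beta}{2}\|\varphi_m\|_4^4$, which lies above $E_*$
once $\beta>4\Delta/\|\varphi_m\|_4^4$. Stronger nonlinearity may well speed up
relaxation, as observed there. However, it also moves each mode to energies at
which the equilibrium of a long chain is not fully extended.

In conclusion, the equilibrium of a long DANSE chain has three phases. The RJ law
alone holds for $-E_c<E<E_*$. Below this window it coexists with a condensate in
the Lifshitz tail, and above it with one breather whose possible positions are
selected by the disorder. The mode entropy $(1-a)\ln N$ distinguishes the
condensed phases from the extended one, and to leading order it jumps at $E_*$
when $\beta>\beta_*$. The convergence in range I is only logarithmic in $N$, so
we make no quantitative comparison with the short chains simulated in
\cite{maps}. Which localized initial states reach this equilibrium, and how long
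they take, is not decided by our method.

\end{document}
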